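\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{c}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}

\title[Cheeger constants and Bonnesen's inequality in space]{Generalized Cheeger constants and the sharp Bonnesen inequality in three dimensions}
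\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the least perimeter of a set of given volume contained in a convex subset of $\mathbb{R}^3$ of given inradius. For every volume, the slab is an optimal container. The optimal sets are balls, or solids of revolution bounded by two discs and a piece of a nodoid. This is the three-dimensional counterpart of Bonnesen's inradius inequality, with all its equality cases. It yields the sharp lower bound on the generalized Cheeger constant $h_q$ of a convex set in terms of its inradius, for every $1<q<3/2$. It also yields the complete system of inequalities between volume, surface area and inradius of a convex body in space. The proof shows that a set squeezed by three or four planes can not be optimal, by deforming the set and the planes together with a Lorentz boost.
\end{abstract}

\maketitle

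\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Cheeger's constants and the inradius}

Let $\Omega\subseteq\R^N$ be open and let $1\le q<N/(N-1)$. The {\it generalized Cheeger constant} of $\Omega$ is
\[
h_q(\Omega)=\inf\left\{\frac{P(E)}{|E|^\frac{1}{q}}\, :\, E\Subset\Omega \mbox{ open and smooth}\right\},
\]
where $P$ is the perimeter and $|\cdot|$ the volume. These constants were studied by Pratelli and Saracco \cite{PS} and by Brasco \cite{Br}. They form the endpoint $p=1$ of the family of Poincar\'e-Sobolev constants
\[
\lambda_{p,q}(\Omega)=\inf\Big\{\|\nabla \varphi\|^p_{L^p(\Omega)}\, :\, \varphi\in C^\infty_0(\Omega),\ \|\varphi\|_{L^q(\Omega)}=1\Big\},
\]
since $h_q=\lambda_{1,q}$, see \cite[Lemma 2.2]{Br}.

By \cite[Theorem 4.1]{Br}, each $h_q(\Omega)$ is comparable with a power of $h_1(\Omega)$. When $\Omega$ is convex, they are thus all comparable with powers of the {\it inradius} $r_\Omega$, the supremum of the radii of the balls contained in $\Omega$. For a given inradius, $h_q$ is clearly largest for the ball. The problem is to find the sharp lower bound.

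For $q=p$ the answer is the {\it Hersch-Protter inequality}: among convex sets with inradius $1$, the constant $\lambda_{p,p}$ is smallest for the slab
\[
S=(-1,1)\times\R^{N-1}.
\]
We refer to \cite{He,Pr} for $p=2$ and to \cite{Br2,DP} for general $p$. Sharp substitutes for $q<p$ can be found in \cite{BM,PP}. For $q>p$ a lower bound in terms of the inradius still holds, see \cite[Section 6]{Br2} and the discussion in \cite{BM}. However, the nature of the problem changes, because extremals on the slab are localized and no longer one-dimensional. To the best of our knowledge, the sharp constant has not been determined for any finite $q>p$ in dimension $N\ge 3$.

\subsection{From the plane to the space}

For $p=1$ and $N=2$ the problem is solved by {\it Bonnesen's inequality} \cite{Bo}: a bounded convex set $E\subseteq\R^2$ satisfies
\begin{equation}
\label{bonnesen}
P(E)\ge \frac{|E|}{r_E}+\pi\,r_E.
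\end{equation}
Equality holds for the convex hull of two equal discs, so \eqref{bonnesen} is sharp for every value of area and inradius. In a convex planar set, $h_q$ can be computed by using convex subsets only (see \cite{PS} and \cite[Theorem 5.4]{Br}). It follows that the strip is optimal for every $1<q<2$.

This leads to two questions in $\R^3$:
\begin{equation}
\label{Q1}
\mbox{\it does the slab minimize $h_q$ among convex sets with given inradius?}
\tag{\bf Q1}
\end{equation}
\begin{equation}
\label{Q2}
\mbox{\it what is the least area of a convex body with given volume and inradius?}
\tag{\bf Q2}
\end{equation}
Extensions of \eqref{bonnesen} to higher dimensions have a long history. One of them was conjectured by Wills \cite{Wi} and proved by Bokowski \cite{Bok} and Diskant \cite{Di}. Refinements are due to Osserman \cite{Os}, Sangwine-Yager \cite{SY} and Brannen \cite{Bra}, see also \cite[Section 7.2]{Sc}. These results give lower bounds in \eqref{Q2}, but they do not identify the minimum.

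There are two obstacles. First, a convex set with inradius $r$ need not fit in a slab of width $2\,r$: the width of a regular tetrahedron is $2\sqrt{3}\,r$. Symmetrization does not repair this, since it may increase the inradius. Second, in $\R^3$ the convex hull may increase the perimeter, so an answer to \eqref{Q2} does not directly answer \eqref{Q1}.

\subsection{Main results}

We answer both questions. Let us first describe the optimal sets. For $\tau\ge 0$ and $0<\phi<\pi$, we set
\begin{equation}
\label{meridian}
g_\tau(\phi)=\sqrt{\sin^2\phi+\tau},\qquad \varrho_\tau(\phi)=\frac{\sin\phi+g_\tau(\phi)}{2},\qquad \xi_\tau(\phi)=\int_\phi^{\frac{\pi}{2}}\frac{\varrho_\tau(t)\,\sin t}{g_\tau(t)}\,dt.
\end{equation}
We call {\it wheel} the convex solid of revolution
\[
\W_\tau=\Big\{(\xi_\tau(\phi),x')\in\R\times\R^2\, :\, 0<\phi<\pi,\ |x'|<\varrho_\tau(\phi)\Big\}.
\]
The set $\W_0$ is the unit ball. For $\tau>0$, the boundary of $\W_\tau$ consists of two parallel discs, tangentially joined by a piece of a Delaunay nodoid. We denote by $\sV(\tau)$ and $\sP(\tau)$ the volume and the perimeter of $\W_\tau$. Its half-width $\sr(\tau)=\xi_\tau(0)$ is also its inradius. These quantities are elliptic integrals, see Lemma \ref{lm:formulas}.

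We define a function $\I:[0,+\infty)\to[0,+\infty)$ by
\begin{equation}
\label{profile}
\I(v)=(36\,\pi\,v^2)^\frac{1}{3}\quad \mbox{ for } v\le\frac{4\,\pi}{3},\qquad\quad \I\left(\frac{\sV(\tau)}{\sr(\tau)^3}\right)=\frac{\sP(\tau)}{\sr(\tau)^2}\quad\mbox{ for }\tau>0.
\end{equation}
Proposition \ref{prop:profile} shows that this is a good definition.

\begin{theorem}
\label{thm:main}
Let $\Omega\subseteq\R^3$ be an open convex set with $r_\Omega<+\infty$. For every measurable set $E\subseteq\Omega$ with $0<|E|<+\infty$, we have
\begin{equation}
\label{main}
P(E)\ge r_\Omega^2\ \I\left(\frac{|E|}{r_\Omega^3}\right).
\end{equation}
Equality holds if and only if, up to a negligible set, $E$ is a ball or is congruent to $(r_\Omega/\sr(\tau))\,\W_\tau$ for some $\tau>0$.
\end{theorem}

The set $E$ is not assumed to be convex, and $\Omega$ may be unbounded. Thus we can answer \eqref{Q1}.

\begin{corollary}[Sharp Hersch-Protter inequality for $h_q$]
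\label{cor:cheeger}
Let $1<q<3/2$. There is a unique $\tau_q>0$ such that $\sP(\tau_q)=2\,q\,\sV(\tau_q)$. For every open convex set $\Omega\subseteq\R^3$ with $r_\Omega<+\infty$, we have
\begin{equation}
\label{HP}
h_q(\Omega)=\lambda_{1,q}(\Omega)\ge h_q(S)\ r_\Omega^{2-\frac{3}{q}},\qquad\mbox{ and }\qquad h_q(S)=2\,q\,\sV(\tau_q)^{1-\frac{1}{q}}\,\sr(\tau_q)^{\frac{3}{q}-2}.
\end{equation}
A bounded $\Omega$ gives equality if and only if it contains a congruent copy of $(r_\Omega/\sr(\tau_q))\,\W_{\tau_q}$.
\end{corollary}

The choice $E=\Omega$ answers \eqref{Q2}. Together with the classical upper bound $P\le 3\,V/r$, this gives all the relations between the three quantities.

\begin{corollary}[Volume, area and inradius]
\label{cor:diagram}
Three positive numbers $V,P,r$ are the volume, the surface area and the inradius of a convex body in $\R^3$ if and only if
\[
V\ge \frac{4\,\pi}{3}\,r^3\qquad\mbox{ and }\qquad r^2\,\I\left(\frac{V}{r^3}\right)\le P\le \frac{3\,V}{r}.
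\]
\end{corollary}

\begin{remark}[Comparison with Diskant's inequality]
For a convex body in $\R^3$ with inradius $1$, Diskant's inequality (see \cite[Section 7.2]{Sc}) can be written as $P\ge V+2\sqrt{\pi\,P}-4\pi/3$. For large $V$ this gives $P-V\ge (2\sqrt{\pi}+o(1))\sqrt{V}$, where $2\sqrt{\pi}\simeq 3.54$. The formulas of Section \ref{sec:3} show that the sharp coefficient is $\sqrt{\pi^3/2}\simeq 3.94$.
\end{remark}

\begin{remark}[On the proof]
We optimize at the same time over the set, its volume and its container. The container may be taken to be a tetrahedron, a triangular prism or a slab, and the point is to exclude the first two. We do this with a deformation that moves the set and rolls the faces of the container on the inscribed ball. Its second variation, summed over an orthonormal basis, has the wrong sign. For the prism we also need to know that the optimal set has no handles, which we prove by a cut-and-paste argument. We never use that optimal sets are convex.

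Several ingredients are classical. The deformation is a {\it Laguerre transformation}, that is, a Lorentz boost acting on oriented spheres (see \cite{Ce}). Summing second variations built from the position vector and the normal is a familiar device for surfaces of constant mean curvature, see for example \cite{RV}. The vector $x-\nu$ behind Lemma \ref{lm:prism} parametrizes Bonnet's parallel surface. Finally, when the container is already a slab, the reduction to Delaunay surfaces by symmetrization is standard, compare with \cite{BP,Ro}.
\end{remark}

\begin{remark}[What is left open]
Our treatment of the prism uses the Gauss-Bonnet theorem, and it does not extend to $N\ge 4$. We do not treat $\lambda_{p,q}$ for $1<p<q$ either. We expect the slab to be optimal in both cases.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:2} collects some facts about convex sets and some integral identities. In Section \ref{sec:3} we study the wheels and the function $\I$. Section \ref{sec:4} deals with existence and regularity of optimal sets, and Section \ref{sec:5} with their second variation. The main results are proved in Section \ref{sec:6}.

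\section{Preliminaries}
\label{sec:2}

We write $B_R$ for the open ball of radius $R$ centered at the origin, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ for the canonical basis. For a unit vector $e$ we set $x_e=x\cdot e$. Our reference for sets of finite perimeter is \cite{Ma}. We will often use that $P(E\cap\Omega)\le P(E)$ when $\Omega$ is convex and $|E|<+\infty$.

For $r>0$, we call $\Ad(r)$ the class of sets $E\subseteq\R^3$ of finite perimeter, with $0<|E|<+\infty$, which are contained in some open convex set of inradius at most $r$.

\subsection{Convex sets}
Let $k\in\{1,2,3\}$. We call {\it $k-$container of radius $r$} a set
\begin{equation}
\label{container}
\Omega=\Big\{x\in\R^3\, :\, x\cdot n_i<r\ \mbox{ for } i=0,\dots,k\Big\},
\end{equation}
where $n_0,\dots,n_k$ are affinely independent unit vectors, with $\sum_i t_i\,n_i=0$ for some $t_0,\dots,t_k>0$. These vectors span a $k-$dimensional subspace, that we denote by $Y$. For $k=1,2,3$ we get a slab, a triangular prism and a tetrahedron, respectively.

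The inradius of \eqref{container} is $r$. Indeed, it contains $B_r$. If it contains the ball of center $x$ and radius $s$, then $x\cdot n_i+s\le r$ for every $i$, and summing with weights $t_i$ gives $s\le r$. Observe also that a small perturbation of the unit vectors $n_i$ within $Y$ still defines a $k-$container.

\begin{lemma}
\label{lm:container}
Up to a translation, every bounded set $E\in\Ad(r)$ lies in a container of radius $r$.
\end{lemma}
\begin{proof}
The set $E$ lies in a bounded open convex set $C$ with $r_C\le r$. We can suppose that $B_{r_C}\subseteq C$. The origin belongs to the convex hull of the unit vectors $n$ such that $r_C\,n\in\partial C$, since otherwise the ball could be moved and then enlarged. For each such $n$ we have $C\subseteq\{x\cdot n<r\}$. By Carath\'eodory's theorem, a minimal family of these vectors whose convex hull contains the origin has the required properties.
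\end{proof}

The next lemma is the well-known case $q=1$ of \eqref{HP}.

\begin{lemma}
\label{lm:cheeger}
For every $E\in\Ad(r)$ we have $|E|\le r\,P(E)$.
\end{lemma}
\begin{proof}
Let $\Omega\supseteq E$ be open and convex, with $r_\Omega\le r$. We can suppose that $0\in\Omega$. The distance $d$ from $\partial\Omega$ is concave in $\Omega$. Thus, for every nonnegative $\varphi\in C^\infty_0(\Omega)$,
\[
0\le\int_\Omega\nabla d\cdot\nabla\big((r-d)\,\varphi\big)\,dx\le r\int_\Omega|\nabla\varphi|\,dx-\int_\Omega\varphi\,dx.
\]
We apply this to mollifications of the characteristic function of $t\,(E\cap B_L)\Subset\Omega$, with $0<t<1$. Then we let $t\nearrow1$ and $L\nearrow+\infty$.
\end{proof}

\subsection{Integral identities}
Let $E\subseteq\R^3$ be a bounded open set with $C^{1,1}$ boundary $\Sigma$. We denote by $\nu$ the outer normal. The shape operator $A=D\nu$, the mean curvature $H=\operatorname{tr}A$ and the Gauss curvature $K=\det A$ are defined almost everywhere and bounded. The unit sphere has $H=2$. We write $X^\top$ for the tangential part of a vector $X$, and we set
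\[
u=x\cdot\nu,\qquad\mbox{ so that }\qquad \nabla u=A\,x^\top,\qquad\nabla\nu_e=A\,e^\top,\qquad \nabla x_e=e^\top.
\]
Derivatives on $\Sigma$ are tangential, and we omit the measure $\Hs^2$ in surface integrals.

For every Lipschitz field $X:\Sigma\to\R^3$ we have
\begin{equation}
\label{div1}
\int_\Sigma\dive_\Sigma X=\int_\Sigma H\,X\cdot\nu,
\end{equation}
\begin{equation}
\label{div2}
\int_\Sigma (H\,\mathrm{Id}-A):DX=2\int_\Sigma K\,X\cdot\nu.
\end{equation}
For smooth data, these follow from the divergence theorem and the Codazzi equation $\dive(H\,\mathrm{Id}-A)=0$. For $\Sigma$ of class $C^{1,1}$, one localizes $X$ by a partition of unity, writes $\Sigma$ as a graph and mollifies both the graph and the field. We recall the Cayley-Hamilton identity $(H\,\mathrm{Id}-A)\,A=K\,\mathrm{Id}$.

\begin{definition}
A {\it drop} in the container \eqref{container} is a nonempty bounded open set $E\subseteq\Omega$ with $C^{1,1}$ boundary $\Sigma$, such that $H=2$ on $\Gamma:=\Sigma\cap\Omega$. Its {\it contact set} is
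\[
\Ct=\Sigma\setminus\Gamma=\Ct_0\cup\dots\cup\Ct_k,\qquad\mbox{ where }\ \Ct_i=\Sigma\cap\{x\cdot n_i=r\}.
\]
We write $|\Ct|$ for its area.
\end{definition}

On $\Ct_i$ we have $\nu=n_i$ and $u=r$. Hence the compact sets $\Ct_i$ are pairwise disjoint, and $A=0$ almost everywhere on $\Ct$. The surface $\Gamma$ is smooth, by elliptic regularity. Almost everywhere on $\Sigma$ we thus have
\begin{equation}
\label{pointwise}
H=2\cdot 1_\Gamma,\qquad |A|^2=2\,H-2\,K,\qquad A^2=2\,A-K\,\mathrm{Id}.
\end{equation}

\begin{lemma}
\label{lm:identities}
Let $E$ be a drop in a container of radius $r$, and let $e$ be a unit vector. Then
\begin{gather}
\label{id1}
\int_\Sigma(1-\nu_e^2)=2\,|E|-2\int_\Ct x_e\,\nu_e,\\
\label{id2}
P(E)=3\,|E|-r\,|\Ct|,\\
\label{id3}
\int_\Sigma|A|^2\,(2\,x_e\,\nu_e-\nu_e^2)=4\int_\Ct(1-\nu_e^2)+\frac{2}{3}\int_\Sigma K,\\
\label{id4}
\int_\Sigma|A|^2\,u^2=6\,|E|+2\,r\,|\Ct|+\int_\Sigma|A\,x^\top|^2,\\
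\label{id5}
\int_\Gamma\nu=0,\qquad \int_\Gamma x=\int_\Gamma\left(x^\top+\frac{1}{2}\,A\,x^\top\right).
\end{gather}
\end{lemma}
\begin{proof}
We insert the fields $x_e\,e$ and $\nu_e\,e$ in \eqref{div1} and in \eqref{div2}. This gives
\begin{equation}
\label{four}
\begin{aligned}
&\int_\Sigma(1-\nu_e^2)=\int_\Sigma H\,x_e\,\nu_e, &&\int_\Sigma A\,e^\top\cdot e^\top=\int_\Sigma H\,\nu_e^2,\\
&\int_\Sigma \Big(H\,(1-\nu_e^2)-A\,e^\top\cdot e^\top\Big)=2\int_\Sigma K\,x_e\,\nu_e,\qquad &&\int_\Sigma K\,(1-\nu_e^2)=2\int_\Sigma K\,\nu_e^2.
\end{aligned}
\end{equation}
Since $\int_\Sigma x_e\,\nu_e=|E|$, the first identity is \eqref{id1}. Summing it over an orthonormal basis gives \eqref{id2}. By \eqref{pointwise} and \eqref{four},
\[
\begin{split}
\int_\Sigma|A|^2\,(2\,x_e\,\nu_e-\nu_e^2)&=\int_\Sigma\Big(4\,H\,x_e\,\nu_e-4\,K\,x_e\,\nu_e-2\,H\,\nu_e^2+2\,K\,\nu_e^2\Big)\\
&=\int_\Sigma\Big(4\,(1-\nu_e^2)-2\,H\,(1-2\,\nu_e^2)-2\,H\,\nu_e^2+\frac{2}{3}\,K\Big)\\
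&=\int_\Sigma(4-2\,H)\,(1-\nu_e^2)+\frac{2}{3}\int_\Sigma K,
\end{split}
\]
which is \eqref{id3}. Next, the field $u\,x$ in \eqref{div1} and \eqref{div2} gives
\[
\int_\Sigma H\,u^2=\int_\Sigma\Big(2\,u+A\,x^\top\cdot x^\top\Big),\qquad 2\int_\Sigma K\,u^2=\int_\Sigma\Big(H\,u+K\,|x^\top|^2\Big).
\]
By \eqref{pointwise}, we obtain
\[
\int_\Sigma|A|^2\,u^2=\int_\Sigma(4-H)\,u+\int_\Sigma|A\,x^\top|^2.
\]
This is \eqref{id4}, because $\int_\Sigma u=3\,|E|$ and $u=r$ on $\Ct$. Finally, the fields $e$ and $u\,e$ in \eqref{div1} give $2\int_\Gamma\nu=0$ and $2\int_\Gamma u\,\nu=\int_\Gamma A\,x^\top$. Since $x=x^\top+u\,\nu$, we get \eqref{id5}.
\end{proof}

\section{Wheels}
\label{sec:3}

We introduce two more functions of $\tau$, namely
\[
\sD(\tau)=\frac{\pi}{2}\,\tau\qquad\mbox{ and }\qquad \sE(\tau)=\sP(\tau)-2\,\sV(\tau).
\]
The first one is the total area of the two flat faces of $\W_\tau$.

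\begin{lemma}
\label{lm:formulas}
The wheel $\W_\tau$ is a convex drop in the slab $\{|x_1|<\sr(\tau)\}$, and it contains $B_{\sr(\tau)}$. Moreover,
\begin{equation}
\label{rc}
\sr(\tau)=\frac{1}{2}+\frac{1}{2}\int_0^\frac{\pi}{2}\frac{\sin^2\phi}{g_\tau}\,d\phi,\qquad \sE(\tau)=\frac{\pi}{2}\int_0^\frac{\pi}{2}\frac{(\sin\phi+g_\tau)^2}{g_\tau}\,\sin^2\phi\,d\phi,
\end{equation}
and for $\tau>0$
\begin{equation}
\label{VP}
\sV=\sE+\sr\,\sD,\qquad \sP=3\,\sE+2\,\sr\,\sD,\qquad \sE'=-2\,\sD\,\sr'.
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $\tau$. From \eqref{meridian} we get
\[
\frac{d\xi}{d\phi}=-\frac{\varrho}{g}\,\sin\phi,\qquad \frac{d\varrho}{d\phi}=\frac{\varrho}{g}\,\cos\phi.
\]
Thus the curved part of the boundary has outer normal $(\cos\phi,\sin\phi\ x'/|x'|)$. Its principal curvatures are $g/\varrho$ and $\sin\phi/\varrho$, which are positive and add up to $2$. It meets tangentially the two flat faces, of radius $\sqrt{\tau}/2$. So $\W_\tau$ is a convex drop.

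For $0<\phi<\pi/2$ we have $\sin\phi\le\varrho\le g$, and then $\xi\le\cos\phi$. Hence the support function $\xi\cos\phi+\varrho\sin\phi$ has derivative $\varrho\cos\phi-\xi\sin\phi\ge0$. Its minimum is $\xi(0)=\sr$, which shows that $B_\sr\subseteq\W_\tau$.

The formula for $\sr$ is immediate. By \eqref{id1} with $e=\mathbf e_3$ and by rotational symmetry,
\[
\sE=\int_{\partial\W_\tau}\nu_3^2=2\,\pi\int_0^\frac{\pi}{2}\frac{\varrho^2}{g}\,\sin^2\phi\,d\phi,
\]
which is the second formula in \eqref{rc}. The expressions of $\sV$ and $\sP$ follow from \eqref{id2}. By differentiating \eqref{rc}, we find
\begin{equation}
\label{derivatives}
\sr'=-\frac{1}{4}\int_0^\frac{\pi}{2}\frac{\sin^2\phi}{g^3}\,d\phi,\qquad \sE'=\frac{\pi\,\tau}{4}\int_0^\frac{\pi}{2}\frac{\sin^2\phi}{g^3}\,d\phi,
\end{equation}
and the last identity follows.
\end{proof}

In particular, $\sr$ is strictly convex and decreases from $\sr(0)=1$ to $1/2$, while $\sE$ increases from $\sE(0)=4\pi/3$. The volume $\sV$ is strictly increasing, since $\sV'=\sr\,\sD'-\sD\,\sr'>0$.

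\begin{lemma}
\label{lm:inequalities}
The ratio $2\,\sV/\sP$ is strictly increasing, from $2/3$ at $\tau=0$ to $1$ as $\tau$ goes to $+\infty$. For every $\tau>0$ we have
\begin{equation}
\label{twoineq}
\sV-\sD<\frac{4\,\pi}{3}\qquad\mbox{ and }\qquad \sE^2<2\,\pi\,\sV.
\end{equation}
\end{lemma}
\begin{proof}
By strict convexity of $\sr$,
\[
(\sV-\sD)'=\frac{\pi}{2}\,\big(\sr-\tau\,\sr'-\sr(0)\big)<0.
\]
This proves the first inequality in \eqref{twoineq}. From $\sin\phi\le g_\tau\le\sin\phi+\sqrt{\tau}$ we get $(\sin\phi+g_\tau)^2/g_\tau\le4\sin\phi+\sqrt{\tau}$, and then
\begin{equation}
\label{boundc}
\frac{4\,\pi}{3}\le\sE\le\frac{4\,\pi}{3}+\frac{\pi^2}{8}\,\sqrt{\tau}.
\end{equation}
Since $\sV\ge\sE+\pi\,\tau/4$, we obtain
\[
\sE^2-2\,\pi\,\sV\le(\sE-\pi)^2-\pi^2-\frac{\pi^2}{2}\,\tau\le\frac{2\,\pi^2}{9}+\frac{\pi^4}{32}\,\tau-\pi^2-\frac{\pi^2}{2}\,\tau<0.
\]
By \eqref{VP}, it remains to show that $\sr\,\sD/\sE$ increases strictly from $0$ to $+\infty$. The two limits follow from \eqref{boundc}. Let us set $a=\int_0^{\pi/2}\sin^2\phi/g_\tau\,d\phi\le 1$. Since $g_\tau^2\ge\tau$, formulas \eqref{rc} and \eqref{derivatives} give
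\[
\tau\,|\sr'|\le\frac{a}{4},\qquad \sr\ge a,\qquad \sE\ge\frac{\pi}{2}\int_0^\frac{\pi}{2}g_\tau\,\sin^2\phi\,d\phi\ge a\,\sD.
\]
Therefore
\[
\tau\,\frac{d}{d\tau}\log\frac{\sr\,\sD}{\sE}=1-\frac{\tau\,|\sr'|}{\sr}-\frac{2\,\sD\,\tau\,|\sr'|}{\sE}\ge1-\frac{1}{4}-\frac{1}{2}>0.\qedhere
\]
\end{proof}

For $t>0$, we use the notation $\I_t(v)=t^2\,\I(v/t^3)$.

\begin{proposition}
\label{prop:profile}
Formula \eqref{profile} defines a continuous function on $[0,+\infty)$, of class $C^1$ on $(0,+\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $\I$ is strictly concave and $\I(v)/v$ decreases to $1$, as $v$ goes to $+\infty$;
\vskip.1cm
\item[(ii)] the function $\Theta(v)=v\,\I'(v)/\I(v)$ equals $2/3$ for $v\le4\pi/3$, and then increases strictly to $1$. We have $\Theta(\sV/\sr^3)=2\,\sV/\sP$;
\vskip.1cm
\item[(iii)] for $v>0$, the function $t\mapsto\I_t(v)$ decreases strictly from $+\infty$ to $(36\,\pi\,v^2)^{1/3}$ on the interval $0<t\le(3v/4\pi)^{1/3}$, and then is constant.
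\end{enumerate}
\end{proposition}
\begin{proof}
The function $\sV/\sr^3$ has positive derivative and goes from $4\pi/3$ to $+\infty$. So $\I$ is well-defined and continuous. By \eqref{VP} we have $\sP'=2\,\sV'-2\,\sD\,\sr'$ and $\sP+\sr\,\sD=3\,\sV$. Thus
\[
\left(\frac{\sP}{\sr^2}\right)'=\frac{2}{\sr^2}\left(\sV'-3\,\sV\,\frac{\sr'}{\sr}\right)=2\,\sr\left(\frac{\sV}{\sr^3}\right)',\qquad\mbox{ that is }\qquad \I'\left(\frac{\sV}{\sr^3}\right)=2\,\sr.
\]
Hence $\I'$ is continuous at $4\pi/3$, where it equals $2$, and it decreases strictly to $1$. This proves (i). Point (ii) follows from Lemma \ref{lm:inequalities}. For (iii), we use that $\I_t(v)\ge v/t$ and $t\,\partial_t\log\I_t(v)=2-3\,\Theta(v/t^3)$.
\end{proof}

\section{Optimal sets}
\label{sec:4}

The next definition describes both a worst counter-example to \eqref{main} and a case of equality, after a rescaling.

\begin{definition}
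\label{def:optimal}
Let $\tau>0$ and $0<r\le\sr(\tau)$. We say that $E\in\Ad(r)$ is {\it $(\tau,r)-$optimal} if $|E|=\sV(\tau)$, $P(E)=\sP(\tau)$ and
\begin{equation}
\label{optimal}
P(G)\ge\I_{\sr(\tau)}(|G|),\qquad\mbox{ for every } G\in\Ad(r).
\end{equation}
\end{definition}

Observe that $E$ itself gives equality in \eqref{optimal}.

\begin{proposition}[Existence]
\label{prop:existence}
If \eqref{main} fails for some $E$ and $\Omega$, then there exists a $(\tau,r)-$optimal set, for some $\tau>0$ and $r<\sr(\tau)$.
\end{proposition}
\begin{proof}
Let $G\in\Ad(1)$. By the isoperimetric inequality and Proposition \ref{prop:profile} (iii), there is a unique $0<t(G)\le(3\,|G|/4\pi)^{1/3}$ such that $P(G)=\I_{t(G)}(|G|)$. By scaling, the assumption means that
\[
R:=\sup_{G\in\Ad(1)}t(G)>1.
\]
We take $E_j\in\Ad(1)$ with $t(E_j)\to R$ and $t(E_j)\ge t_0>1$. Lemma \ref{lm:cheeger} gives $|E_j|\le P(E_j)\le\I_{t_0}(|E_j|)$. Since $\I_{t_0}(v)/v$ tends to $1/t_0<1$ at infinity, the volumes $|E_j|$ are bounded. Thus $R<+\infty$ and, up to a subsequence,
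\[
|E_j|\to v\ge\frac{4\,\pi}{3}\,R^3,\qquad P(E_j)\to\I_R(v).
\]
By definition of $R$, we have
\begin{equation}
\label{allG}
P(G)\ge\I_R(|G|),\qquad\mbox{ for every } G\in\Ad(1).
\end{equation}
Summing the Sobolev inequality in $BV(Q)$ over a tiling by unit cubes $Q$, we get
\[
|E_j|\le C\,\big(P(E_j)+|E_j|\big)\,\sup_Q|E_j\cap Q|^\frac{1}{3}.
\]
Hence, up to translations and to a subsequence, $E_j$ converges in $L^1_{\rm loc}$ to a set $E$ of finite perimeter, with $0<|E|\le v$. Let $\Omega_j\supseteq E_j$ be open convex sets with inradius at most $1$. By Blaschke's selection theorem, we can suppose that they converge locally to a convex set, which contains $E$ up to a negligible set. A closed ball in the interior of the limit lies in $\Omega_j$ for large $j$. So the limit has inradius at most $1$, and $E\in\Ad(1)$.

We now show that no volume is lost. Up to a further subsequence, for almost every $L>0$ we have $\Hs^2(E_j\cap\partial B_L)\to\Hs^2(E\cap\partial B_L)$ and
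\[
P(E_j\cap B_L)+P(E_j\setminus B_L)\le P(E_j)+2\,\Hs^2(E_j\cap\partial B_L).
\]
We apply \eqref{allG} to $E_j\setminus B_L$ and pass to the limit. This gives
\[
P(E\cap B_L)+\I_R\big(v-|E\cap B_L|\big)\le\I_R(v)+2\,\Hs^2(E\cap\partial B_L).
\]
Since $|E|<+\infty$, we can let $L$ go to $+\infty$ in such a way that the last term vanishes. Then
\[
\I_R(|E|)+\I_R(v-|E|)\le P(E)+\I_R(v-|E|)\le\I_R(v).
\]
The function $\I_R$ is strictly concave and vanishes at $0$. Therefore $|E|=v$ and $P(E)=\I_R(v)$.

If $v=4\pi R^3/3$, then $E$ would be a ball of radius $R>1$, which is not in $\Ad(1)$. Hence $v/R^3=\sV(\tau)/\sr(\tau)^3$ for some $\tau>0$. With $r=\sr(\tau)/R$, the set $r\,E$ is $(\tau,r)-$optimal.
\end{proof}

From now on, when dealing with a $(\tau,r)-$optimal set, all the functions $\sV,\sP,\sD,\sE,\sr$ are computed at $\tau$. We also set
\[
\theta=\frac{2\,\sV}{\sP}\in\left(\frac{2}{3},1\right),\qquad\quad \beta=\theta\,(1-\theta)\,\frac{\sP}{\sV^2}=\frac{2\,\sE}{\sP\,\sV}.
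\]
From \eqref{VP} we have $\sE<\sV$ and $3\,\sE<\sP$. Together with \eqref{twoineq}, this gives
\begin{equation}
\label{beta}
\beta\,\sP<2,\qquad\quad \frac{3}{2}\,\beta\,\sV<1,\qquad\quad\beta\,\sE\,\sP<4\,\pi.
\end{equation}
By Proposition \ref{prop:profile} (ii), $\log\I_\sr$ is a convex function of $\log v$, with slope $\theta$ at $v=\sV$. Thus \eqref{optimal} implies
\begin{equation}
\label{power}
P(G)\ge\sP\left(\frac{|G|}{\sV}\right)^\theta,\qquad\mbox{ for every } G\in\Ad(r).
\end{equation}
In other words, an optimal set minimizes the generalized Cheeger ratio with $q=1/\theta$ in the whole class $\Ad(r)$. At $v=\sV$, the function $\sP\,(v/\sV)^\theta$ has first derivative $2$ and second derivative $-\beta$. Hence, for $G\in\Ad(r)$ with volume close to $\sV$,
\begin{equation}
\label{taylor}
P(G)-2\,|G|\ge\sE-\frac{\beta}{2}\,(|G|-\sV)^2+O\Big(\big||G|-\sV\big|^3\Big).
\end{equation}
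Since the third derivative is positive, we also have
\begin{equation}
\label{taylor+}
P(G)-2\,|G|\ge\sE-\frac{\beta}{2}\,(|G|-\sV)^2,\qquad\mbox{ for every } G\in\Ad(r)\mbox{ with }|G|\ge\sV.
\end{equation}

The following regularity result is of a standard kind, compare with \cite{SZ}.

\begin{proposition}[Regularity]
\label{prop:regularity}
Up to a negligible set, a $(\tau,r)-$optimal set $E$ is open, bounded and connected. It is a drop in every container of radius $r$ which contains it, and its contact set satisfies
\begin{equation}
\label{contact}
|\Ct|=\frac{\sr}{r}\,\sD\ge\sD.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Omega\supseteq E$ be open and convex, with $r_\Omega\le r$. For every $G\subseteq\R^3$ with finite volume and perimeter, \eqref{power} gives
\[
P(G)\ge P(G\cap\Omega)\ge\sP\left(\frac{|G\cap E|}{\sV}\right)^\theta\ge P(E)-\frac{\sP}{\sV}\,|E\setminus G|.
\]
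So $E$ is a $\Lambda-$minimizer of the perimeter in $\R^3$, with $\Lambda=\sP/\sV$. In dimension three, such a set is equivalent to an open set with $C^{1,\alpha}$ boundary $\Sigma$, and it satisfies uniform density estimates (see \cite[Theorems 21.8, 21.11 and 28.1]{Ma}). Having finite volume, it is bounded. It is connected: otherwise, \eqref{power} applied to its components would give $P(E)>\sP$, because $\theta<1$.

By $\Lambda-$minimality, the distributional mean curvature of $\Sigma$ is bounded. Locally, $E$ is thus the epigraph of a $C^{1,\alpha}$ weak solution $w$ of
\begin{equation}
\label{graph}
\dive\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}=H\in L^\infty.
\end{equation}
By difference quotients, $w\in W^{2,2}_{\rm loc}$. Let now $\Omega$ be a container. Variations with compact support in $\Omega$ are admissible in \eqref{taylor}. Hence $H=2$ on $\Gamma=\Sigma\cap\Omega$, and $\Gamma$ is smooth.

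Near a point of $\Ct_i$, we write $\Sigma$ as a graph over the plane $\{x\cdot n_i=r\}$. Then $w\ge0$, and $H=2$ where $w>0$. We conclude as usual for obstacle problems (see \cite{BK}). Let $\delta$ be the distance from $\{w=0\}$. Harnack's inequality for \eqref{graph} gives $w\le C\,\delta^2$, see \cite[Theorems 8.17 and 8.18]{GT}. The interior Schauder estimate on discs of radius $\delta/2$ then gives $|D^2w|\le C$ on $\{w>0\}$. Since $D^2w=0$ almost everywhere on $\{w=0\}$, we get $w\in C^{1,1}$.

Finally, \eqref{id2} and \eqref{VP} give $r\,|\Ct|=3\,\sV-\sP=\sr\,\sD$.
\end{proof}

We will always use this open representative. It coincides with the interior of its closure. Thus an open set which is contained in $E$ up to a negligible set is actually contained in $E$.

\section{Moving the container}
\label{sec:5}

We now exploit that in \eqref{taylor} the container is free to move. The following inequality is the main tool of the paper.

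\begin{proposition}
\label{prop:second}
Let $E$ be a $(\tau,r)-$optimal set, lying in a $k-$container of radius $r$. Let $y$ be the orthogonal projection of $x$ on the subspace $Y$ spanned by $n_0,\dots,n_k$. Then $\int_\Ct y=0$ and
\begin{equation}
\label{second}
\int_\Gamma|A|^2\,|y|^2\le2\,k\,\sV+2\,(k-2)\,r\,|\Ct|+\beta\left|\int_\Gamma y\,\right|^2.
\end{equation}
\end{proposition}
\begin{proof}
We fix a unit vector $e\in Y$. Let $d$ be the signed distance from $\Sigma$, negative in $E$. For small $|\eps|$, we set $\gamma=\sqrt{1-\eps^2}$ and
\[
G_\eps=\Big\{x\in\R^3\, :\, d(x)<\eps\,x_e-r\,(1-\gamma)\Big\},\qquad E_\eps=L_\eps(G_\eps),
\]
where $L_\eps(x)=x-(1-\gamma)\,x_e\,e-\eps\,r\,e$. Up to a translation, $L_\eps$ is the contraction by the factor $\gamma$ in the direction $e$.\footnote{One may think of $\Sigma$ as the position at time $r$ of a wave front moving with unit speed. The faces of the container are plane waves, which passed through the origin at time $0$. Then $\partial E_\eps$ is the same front, seen at time $r$ by an observer moving with velocity $\eps\,e$.}
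\vskip.2cm\noindent
{\bf Part 1: admissibility.} Let $n$ be one of the vectors $n_i$. Since $E\subseteq\{x\cdot n<r\}$, we have $d(x)\ge x\cdot n-r$ for every $x\in\R^3$. Thus every $x\in G_\eps$ satisfies
\[
x\cdot n-\eps\,x_e<r\,\gamma.
\]
The point $z=L_\eps(x)$ has the same component as $x$ orthogonal to $e$, while $x_e=(z_e+\eps\,r)/\gamma$. After multiplying by $\gamma$, the last inequality becomes
\[
z\cdot m<r\,(1-\eps\,n_e),\qquad\mbox{ where }\quad m=\gamma\,(n-n_e\,e)+(n_e-\eps)\,e.
\]
We have
\[
|m|^2=(1-\eps^2)\,(1-n_e^2)+(n_e-\eps)^2=(1-\eps\,n_e)^2.
\]
Hence $z\cdot m/|m|<r$, and $m/|m|$ is a unit vector of $Y$ close to $n$. This shows that $E_\eps$ lies in a $k-$container of the same radius $r$. In particular, $E_\eps\in\Ad(r)$.
\vskip.2cm\noindent
{\bf Part 2: expansions.} Since $\Sigma$ is $C^{1,1}$, the map $(x,t)\mapsto x+t\,\nu(x)$ is a bi-Lipschitz parametrization of a neighborhood of $\Sigma$. Its Jacobian is $1+H\,t+K\,t^2$, and $d(x+t\,\nu)=t$. For small $|\eps|$, the set $G_\eps$ coincides with $E$ outside this neighborhood. Inside, it is described by $t<w(x)$, where
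\[
w=\frac{\eps\,x_e-r\,(1-\gamma)}{1-\eps\,\nu_e}=\eps\,x_e+\eps^2\left(x_e\,\nu_e-\frac{r}{2}\right)+O(|\eps|^3).
\]
The expansion holds in the Lipschitz norm. In particular, $|\nabla w|^2=\eps^2\,(1-\nu_e^2)+O(|\eps|^3)$. By the area formula,
\[
|G_\eps|=\sV+\int_\Sigma w+\frac{\eps^2}{2}\int_\Sigma H\,x_e^2+O(|\eps|^3),
\]
and
\[
\begin{split}
P(G_\eps)&=\int_\Sigma(1+H\,w+K\,w^2)\,\sqrt{1+|(\mathrm{Id}+w\,A)^{-1}\,\nabla w|^2}\\
&=\sP+\int_\Sigma H\,w+\eps^2\int_\Sigma K\,x_e^2+\frac{\eps^2}{2}\int_\Sigma(1-\nu_e^2)+O(|\eps|^3).
\end{split}
\]
The map $L_\eps$ multiplies volumes by $\gamma$. It multiplies a surface element with unit normal $\widetilde\nu$ by $\sqrt{1-\eps^2\,(1-\widetilde\nu_e^{\,2})}$. The normal to $\partial G_\eps$ is $\widetilde\nu=\nu+O(|\eps|)$, so the last integral above cancels, and we get
\[
\begin{split}
|E_\eps|&=\sV+\int_\Sigma w+\frac{\eps^2}{2}\int_\Sigma H\,x_e^2-\frac{\eps^2}{2}\,\sV+O(|\eps|^3),\\
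P(E_\eps)&=\sP+\int_\Sigma H\,w+\eps^2\int_\Sigma K\,x_e^2+O(|\eps|^3).
\end{split}
\]
\noindent
{\bf Part 3: conclusion.} By \eqref{pointwise}, the previous expansions give
\[
P(E_\eps)-2\,|E_\eps|=\sE-2\,\eps\int_\Ct x_e+\frac{\eps^2}{2}\left[2\,\sV+2\,r\,|\Ct|-4\int_\Ct x_e\,\nu_e-\int_\Gamma|A|^2\,x_e^2\right]+O(|\eps|^3).
\]
Moreover, $|E_\eps|-\sV=\eps\int_\Sigma x_e+O(\eps^2)$. We insert these in \eqref{taylor}. Since $\eps$ can have either sign, we obtain $\int_\Ct x_e=0$ and then
\[
\int_\Gamma|A|^2\,x_e^2\le2\,\sV+2\,r\,|\Ct|-4\int_\Ct x_e\,\nu_e+\beta\left(\int_\Gamma x_e\right)^2.
\]
It only remains to sum over an orthonormal basis of $Y$, using that $y\cdot\nu=r$ on $\Ct$.
\end{proof}

For the tetrahedron we will also use that the drop exerts no torque on any face.

\begin{lemma}
\label{lm:torque}
Let $E$ be a $(\tau,r)-$optimal set, lying in a $3-$container of radius $r$. Then $\int_{\Ct_i}x=r\,|\Ct_i|\,n_i$ for every $i$. In particular, for every unit vector $e$ we have
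\begin{equation}
\label{2V}
\int_\Sigma|e^\top|^2\le2\,\sV.
\end{equation}
\end{lemma}
\begin{proof}
We take $\zeta\in C^\infty_0(\R^3)$ equal to $1$ near $\Ct_i$ and vanishing near the other contact sets. For a unit vector $a$, let $\Phi_t$ be the flow of $X=\zeta(x)\,a\times x$. Near $\Ct_i$ and for small $|t|$, this is a rotation $R_t$ fixing the origin.

Outside any neighborhood of $\Ct_j$, the compact set $\overline E$ has positive distance from the plane $\{x\cdot n_j=r\}$. Thus, for small $|t|$, the set $\Phi_t(E)$ lies in the container obtained by replacing $n_i$ with $R_t\,n_i$. By \eqref{taylor}, the derivative of $P(\Phi_t(E))-2\,|\Phi_t(E)|$ vanishes at $t=0$, that is
\[
0=\int_\Sigma(H-2)\,X\cdot\nu=-2\int_{\Ct_i}(a\times x)\cdot n_i.
\]
As $a$ is arbitrary, $\int_{\Ct_i}x$ is parallel to $n_i$, and the first claim follows. Then $\int_\Ct x_e\,\nu_e=r\sum_i|\Ct_i|\,(n_i\cdot e)^2\ge0$, and \eqref{id1} gives \eqref{2V}.
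\end{proof}

\section{Proofs of the main results}
\label{sec:6}

\subsection{Tetrahedra}

\begin{lemma}
\label{lm:tetrahedron}
A $(\tau,r)-$optimal set can not lie in a $3-$container of radius $r$.
\end{lemma}
\begin{proof}
We argue by contradiction, and set
\[
Q=\int_\Gamma\Big(|A\,x^\top|^2+|A|^2\,|x^\top|^2\Big),\qquad b=\int_\Gamma x.
\]
We use \eqref{second} with $k=3$ and $y=x$. Since $|x|^2=u^2+|x^\top|^2$, identity \eqref{id4} turns it into
\begin{equation}
\label{Qb}
Q\le\beta\,|b|^2.
\end{equation}
At a point of $\Gamma$, let $\kappa$ be one of the principal curvatures. The other one is $2-\kappa$, and thus
\[
\frac{3}{4}\,\big(\kappa^2+|A|^2\big)-\left(1+\frac{\kappa}{2}\right)^2=2\,(\kappa-1)^2\ge0.
\]
By decomposing $x^\top$ along the principal directions, we get $\int_\Gamma|x^\top+A\,x^\top/2|^2\le3\,Q/4$. We choose a unit vector $e$ with $b\cdot e=|b|$. From \eqref{id5}, the Cauchy-Schwarz inequality and \eqref{2V},
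\[
|b|^2=\left(\int_\Gamma e^\top\cdot\Big(x^\top+\frac{1}{2}\,A\,x^\top\Big)\right)^2\le\frac{3}{2}\,\sV\,Q.
\]
By \eqref{Qb} and the second inequality in \eqref{beta}, this forces $Q=0$.

On $\Gamma$ we have $|A|^2\ge2$, so that $x^\top=0$ there. Differentiating $x=u\,\nu$ gives $u\,A=\mathrm{Id}$, and then $u=1$ on $\Gamma$. On the other hand, $u=r<1$ on $\Ct$. The set $\Ct$ is not empty by \eqref{contact}, and $\Gamma$ is not empty because $\nu$ is onto the unit sphere. Since $u$ is continuous, $\Gamma$ is a nonempty union of components of $\Sigma$, contained in $\partial B_1$. Thus $\Gamma=\partial B_1$, which does not fit in a container of radius $r<1$.
\end{proof}

\subsection{Prisms}

In this subsection we choose coordinates so that $Y=\R^2\times\{0\}$. We write $x=(y,x_3)$ and $\nu=(\nu',\nu_3)$. Observe that $\nu_3=0$ on the contact set. We first exclude handles.

\begin{lemma}
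\label{lm:genus}
Let $E$ be a $(\tau,r)-$optimal set, lying in a $2-$container of radius $r$. Suppose that $E$ is Steiner symmetric with respect to $\{x_3=0\}$. Then $\int_\Sigma K=4\,\pi$.
\end{lemma}
\begin{proof}
Every nonempty vertical section of $E$ is an interval centered on $\{x_3=0\}$. Thus $\omega=\{y\, :\,(y,0)\in E\}$ is the projection of $E$, and it is a bounded connected open set. We call $m$ its area. By symmetry, $\nu_3=0$ on $\Sigma\cap\{x_3=0\}$. Hence $\Sigma$ crosses this plane orthogonally, and $\partial\omega$ is a finite union of disjoint $C^1$ Jordan curves.
\vskip.2cm\noindent
{\bf Part 1: two facts about $\omega$.} We use \eqref{div1} with $X=\max\{-1,\min\{1,x_3/\delta\}\}\,\mathbf e_3$. Since $H\,\nu_3=2\,\nu_3$ on $\Sigma$, the divergence theorem gives
\[
\frac{1}{\delta}\int_{\Sigma\cap\{|x_3|<\delta\}}(1-\nu_3^2)=\frac{2}{\delta}\,\big|E\cap\{|x_3|<\delta\}\big|.
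\]
In the limit as $\delta$ goes to $0$, we obtain
\begin{equation}
\label{equator}
\Hs^1(\partial\omega)=2\,m.
\end{equation}
Next, \eqref{id1} with $e=\mathbf e_3$ reads $\int_\Sigma\nu_3^2=\sE$. Hence $2\,m\le\int_\Sigma|\nu_3|\le\sqrt{\sE\,\sP}$. By the third inequality in \eqref{beta},
\begin{equation}
\label{small}
\beta\,m^2<\pi.
\end{equation}
\noindent
{\bf Part 2: $\omega$ has no holes.} Suppose that $\R^2\setminus\overline\omega$ has a bounded component $U$, with area $\alpha>0$ and perimeter $p$. We cut $E$ along $\{x_3=0\}$, lift the upper half by $\ell>0$, and insert a cylinder in which this hole is filled:
\[
G=\big(E\cap\{x_3<0\}\big)\cup\big((\omega\cup\overline U)\times[0,\ell]\big)\cup\big((E\cap\{x_3>0\})+\ell\,\mathbf e_3\big).
\]
The set $\overline U$ is contained in the convex hull of $\omega$, so $G$ lies in the same prism as $E$. By \eqref{equator}, we have
\[
|G|=\sV+\ell\,(m+\alpha),\qquad P(G)=\sP+\ell\,(2\,m-p)+2\,\alpha.
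\]
Thus \eqref{taylor+} gives
\[
\frac{\beta}{2}\,(m+\alpha)^2\,\ell^2-(p+2\,\alpha)\,\ell+2\,\alpha\ge0,\qquad\mbox{ for every }\ell>0.
\]
This implies that $p+2\,\alpha\le2\,\sqrt{\alpha\,\beta}\,(m+\alpha)$. Since $p\ge2\sqrt{\pi\,\alpha}$ by the isoperimetric inequality, we get
\begin{equation}
\label{absurd}
\sqrt{\pi}+\sqrt{\alpha}\le\sqrt{\beta}\,m+\sqrt{\beta\,\alpha}\,\sqrt{\alpha}.
\end{equation}
On the other hand, $p\le2\,m$ by \eqref{equator}, and then $\alpha\le m^2/\pi$. So \eqref{small} gives both $\sqrt{\beta}\,m<\sqrt{\pi}$ and $\beta\,\alpha<1$. This contradicts \eqref{absurd}.
\vskip.2cm\noindent
{\bf Part 3: conclusion.} We have shown that $\omega$ is a Jordan domain. The set $E$ deformation retracts onto $\omega\times\{0\}$, so the compact manifold $\overline E$ has Euler characteristic $1$. By the Gauss-Bonnet-Hopf theorem, this is the degree of the Gauss map. The latter is Lipschitz with Jacobian $K$, and the claim follows.
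\end{proof}

\begin{lemma}
\label{lm:prism}
A $(\tau,r)-$optimal set can not lie in a $2-$container of radius $r$.
\end{lemma}
\begin{proof}
Suppose that $E$ is such a set. Its Steiner symmetrization with respect to $\{x_3=0\}$ lies in the same prism, has the same volume and no larger perimeter. By \eqref{optimal}, it is $(\tau,r)-$optimal as well. By Lemma \ref{lm:genus}, we can thus assume that $\int_\Sigma K=4\,\pi$.

We add up \eqref{id3} for $e=\mathbf e_1$ and $e=\mathbf e_2$. Since $|\nu'|=1$ on $\Ct$, we get
\[
\int_\Gamma|A|^2\,|y|^2=\int_\Gamma|A|^2\,|y-\nu'|^2+4\,|\Ct|+\frac{16\,\pi}{3}.
\]
We insert this in \eqref{second} with $k=2$, and recall that $\int_\Gamma\nu'=0$ by \eqref{id5}. This yields
\[
\begin{split}
4\left(\sV-|\Ct|-\frac{4\,\pi}{3}\right)&\ge\int_\Gamma|A|^2\,|y-\nu'|^2-\beta\left|\int_\Gamma(y-\nu')\right|^2\\
&\ge(2-\beta\,\sP)\int_\Gamma|y-\nu'|^2\ge0.
\end{split}
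\]
Here we used that $|A|^2\ge2$ on $\Gamma$, the Cauchy-Schwarz inequality and the first inequality in \eqref{beta}. However, \eqref{contact} and \eqref{twoineq} give
\[
\sV-|\Ct|\le\sV-\sD<\frac{4\,\pi}{3},
\]
a contradiction.
\end{proof}

\subsection{Slabs}

The {\it Schwarz symmetrization} $E^*$ of $E$ is obtained by replacing each section $E\cap\{x_1=t\}$ with the disc of equal area centered on the $x_1-$axis. We have $P(E^*)\le P(E)$. We will use the following special case of \cite[Theorems 1.1 and 1.2]{BCF}. Suppose that $P(E^*)=P(E)$, and that the radius of the sections of $E^*$ is positive and $C^1$ on an open interval and vanishes outside it. Then $E$ is a translate of $E^*$, up to a negligible set.

\begin{proposition}
\label{prop:rigidity}
Let $E$ be a $(\tau,r)-$optimal set. Then $r=\sr(\tau)$ and $E$ is congruent to $\W_\tau$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:regularity} and Lemma \ref{lm:container}, a translate of $E$ lies in a container of radius $r$. By Lemmas \ref{lm:tetrahedron} and \ref{lm:prism}, this is a slab, say $\{|x_1|<r\}$. Then $E^*$ lies in the same slab and is $(\tau,r)-$optimal as well. In particular, it is a connected drop.

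The maximum of $x_1$ on $\overline{E^*}$ is attained at a point of the axis. The component $\Sigma_0$ of $\partial E^*$ through this point is generated by the rotation of a $C^{1,1}$ arc $(\xi(s),\varrho(s))$, with $0\le s\le L$. The arc starts at this point, and its distance $\varrho$ from the axis vanishes only at $s=0$ and $s=L$. If $s$ is the arclength, there is a Lipschitz function $\phi$ with $\phi(0)=0$ such that
\[
\xi'=-\sin\phi,\qquad\varrho'=\cos\phi,\qquad H=\phi'+\frac{\sin\phi}{\varrho}.
\]
The radial component of the outer normal is $\sin\phi$. It is nonnegative, because the sections of $E^*$ are discs. Thus $0\le\phi\le\pi$ and $\xi$ is non-increasing. It follows that $\{|\xi|<r\}$ is an interval, with endpoints $s_0<s_1$. At each endpoint the arc meets the axis or a face of the slab, so $\sin\phi=0$ there.

On $(s_0,s_1)$ we have $H=2$, which implies that $\varrho^2-\varrho\,\sin\phi$ is constant. With $\sigma=4\,\varrho(s_0)^2$, we obtain
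\[
\varrho=\frac{\sin\phi+g_\sigma(\phi)}{2}\qquad\mbox{ and }\qquad\phi'=2-\frac{\sin\phi}{\varrho}=\frac{g_\sigma(\phi)}{\varrho}>0.
\]
Hence $\phi$ increases from $0$ to $\pi$ on $[s_0,s_1]$, while $\xi$ is constant on $[0,s_0]$ and on $[s_1,L]$. By comparing with \eqref{meridian}, we see that $\Sigma_0$ bounds a translate of $\W_\sigma$. This translate coincides with $E^*$, because $E^*$ is connected and its sections are discs.

Now $\sV(\sigma)=|E^*|=\sV(\tau)$, so $\sigma=\tau$. Since $E^*$ lies in the slab, we get $\sr(\tau)\le r$, and thus $r=\sr(\tau)$. Finally, $P(E^*)=P(E)$ and the result recalled above shows that $E$ is a translate of $E^*$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \eqref{main} were false, Proposition \ref{prop:existence} would give a $(\tau,r)-$optimal set with $r<\sr(\tau)$. This is excluded by Proposition \ref{prop:rigidity}.

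The sets listed in the statement give equality, by \eqref{profile}. Conversely, suppose that $E$ gives equality. If $|E|\le4\pi\,r_\Omega^3/3$, then $E$ is a ball by the isoperimetric theorem. Otherwise, $|E|/r_\Omega^3=\sV(\tau)/\sr(\tau)^3$ for some $\tau>0$. We rescale so that $r_\Omega=\sr(\tau)$. By the inequality just proved and Proposition \ref{prop:profile} (iii), the set $E$ is $(\tau,\sr(\tau))-$optimal. By Proposition \ref{prop:rigidity}, it is congruent to $\W_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cheeger}]
Existence and uniqueness of $\tau_q$ follow from Lemma \ref{lm:inequalities}. By scaling, we can suppose that $r_\Omega=1$. We set $W=\W_{\tau_q}/\sr(\tau_q)$. By Proposition \ref{prop:profile} (ii), the function $v^{-1/q}\,\I(v)$ attains its minimum only at $v=|W|$. Thus Theorem \ref{thm:main} gives
\[
h_q(\Omega)\ge\frac{P(W)}{|W|^\frac{1}{q}}=2\,q\,\sV(\tau_q)^{1-\frac{1}{q}}\,\sr(\tau_q)^{\frac{3}{q}-2}.
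\]
If $\Omega$ contains a congruent copy of $W$, then equality holds: it is enough to approximate this copy from inside by smooth convex sets, as in \cite[Lemma B.1]{Br}. This applies in particular to $\Omega=S$.

Let now $\Omega$ be a bounded set giving equality. A minimizing sequence for $h_q(\Omega)$ has bounded perimeters. Its volumes are bounded away from $0$, by the isoperimetric inequality and the fact that $q<3/2$. By compactness and lower semicontinuity, there is $E\subseteq\Omega$ with $|E|>0$ and $P(E)\le h_q(\Omega)\,|E|^{1/q}$. Then $|E|=|W|$ and $E$ gives equality in \eqref{main}. Hence $E$ is congruent to $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diagram}]
We can suppose that $r=1$. Let $C\supseteq B_1$ be a convex body with inradius $1$. Then $|C|\ge4\pi/3$ and $3\,|C|=\int_{\partial C}x\cdot\nu\ge P(C)$. The lower bound on $P(C)$ is Theorem \ref{thm:main}.

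Conversely, we fix $V\ge4\pi/3$. Let $C_0$ be the closure of the rescaled wheel $\W_\tau/\sr(\tau)$ having volume $V$. Let $C_1$ be the convex hull of $\overline{B_1}$ and $L\,\mathbf e_2$, where $L\ge1$ is chosen so that $|C_1|=V$. We have $P(C_0)=\I(V)$. We also have $P(C_1)=3\,V$, because $x\cdot\nu=1$ almost everywhere on $\partial C_1$.

For $0\le t\le1$, the body $C_t=(1-t)\,C_0+t\,C_1$ contains $B_1$ and lies in $\overline S$. By the Brunn-Minkowski inequality, $|C_t|\ge V$. We intersect it with a closed ball centered at the origin, of radius at least $1$, so as to obtain a body $\widetilde C_t$ of volume $V$. This body has inradius $1$. It is uniquely determined, since two nested convex bodies with equal volume coincide. By compactness, it then depends continuously on $t$. Therefore $P(\widetilde C_t)$ takes all the values between $\I(V)$ and $3\,V$.
\end{proof}

\end{document}
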